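\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, hyperref}
\usepackage{thmtools, thm-restate, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ev}{\varepsilon}

\begin{document}
\pagestyle{plain}

\title{Products of Lascoux Polynomials and the $K$-theory of the Flag Variety}
\author{Claude}
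\date{Autonomous unpublished manuscript}

\begin{abstract}
Lascoux polynomials and Lascoux atoms are bases of the polynomial ring whose structure constants have both signs.
We show that, after division by a Littlewood--Richardson coefficient, these structure constants converge to the Schubert structure constants of the $K$-theory of the complete flag variety.
The same holds for key polynomials and Demazure atoms.
This gives an asymptotic sign rule. It also explains the failure of the Reiner--Shimozono conjecture, recently discovered by R. Hodges, by the genus of a triple intersection of Schubert varieties.
We deduce that the conjecture fails for almost all pairs of key polynomials in many variables, and that it fails when one factor is a Schur polynomial in an initial segment of the variables.
\end{abstract}

\maketitle

\section{Introduction}

The Littlewood--Richardson rule multiplies two Schur functions, and A. Buch's set-valued version multiplies two symmetric Grothendieck functions \cite{Buch}.
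Both families break into nonsymmetric pieces.
For $s_\lambda$ the pieces are the Demazure atoms, whose partial sums are the key polynomials \cite{LS}.
For $G_\lambda$ they are the Lascoux atoms, which C. Monical introduced through set-valued skyline fillings \cite{Monical}, and whose partial sums are the Lascoux polynomials.
One would like to know how the pieces multiply.

If one factor is symmetric in all of the variables, there are positive rules.
J. Haglund, K. Luoto, S. Mason, and S. van Willigenburg gave them for keys and atoms \cite{HLMvW}.
Monical conjectured one for Lascoux atoms, and G. Orelowitz and T. Yu proved one for Lascoux polynomials \cite{OY}.
Without a symmetric factor, negative coefficients appear, and the known results treat special products \cite{AQ,Kouno,Pun}.
The guiding statement was the conjecture of V. Reiner and M. Shimozono that a product of two key polynomials is a nonnegative sum of Demazure atoms (see \cite{Pun}), together with its $K$-analogue, due to Monical, O. Pechenik, and D. Searles \cite{MPS}.
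R. Hodges recently disproved both conjectures \cite{Hodges}.
His counterexamples form an explicit family, in 28 or more variables, of compositions with many repeated parts.
This leaves open what the structure constants measure, what decides their signs, and whether negativity is exceptional.

The main goal of this paper is to answer these questions for generic compositions.
A composition with distinct parts consists of a partition and a permutation.
We show that, to leading order, the partitions multiply by the Littlewood--Richardson rule and the permutations multiply as Schubert classes in the $K$-theory of the flag variety.

\subsection{Background}
Fix $n \geq 2$, let $N = \binom n2$, and let $w_0$ be the longest element of $S_n$.
A \emph{shape} is a weakly decreasing $\lambda \in \Z^n$.
We write $|\lambda| = \sum_i \lambda_i$ and $\gap(\lambda) = \min_i(\lambda_i - \lambda_{i+1})$.
For $w \in S_n$, set $\lambda w = (\lambda_{w(1)}, \dots, \lambda_{w(n)})$.
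We say that $\lambda w$ has shape $\lambda$.

As in \cite[Section 5]{Monical}, we use the operators
\[ \partial_i = \frac{1-s_i}{x_i - x_{i+1}}, \qquad \pi_i = \partial_i x_i, \qquad \tau_i = \pi_i(1+\beta x_{i+1}), \qquad \hat\tau_i = \tau_i - 1. \]
Each family satisfies the braid relations, and $\tau_i^2 = \tau_i$.
The \emph{Lascoux polynomial} and the \emph{Lascoux atom} are
\[ \Omega_{\lambda w} = \tau_{w^{-1}} x^\lambda \qquad\text{and}\qquad \cL_{\lambda w} = \hat\tau_{w^{-1}} x^\lambda, \]
where $w$ is the shortest permutation that gives the rearrangement $\lambda w$. (For $\Omega_{\lambda w}$, any such $w$ may be used.)
V. Buciumas, T. Scrimshaw, and K. Weber \cite{BSW} proved Monical's conjecture that $\cL_\gamma$ is the generating function for semistandard set-valued skyline fillings of $\gamma$.
At $\beta = 0$ we obtain the key polynomial $\kappa_\gamma$ and the Demazure atom $A_\gamma$.
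Allowing negative parts is harmless, as $x_1 \cdots x_n$ commutes with the operators.

By \cite[Theorem 5.1]{Monical}, the Lascoux polynomials and the Lascoux atoms of a given shape have the same span over $\Z$, and
\begin{equation}\label{eq:atoms}
\Omega_{\lambda w} = \sum_{v \leq w} \cL_{\lambda v} \qquad \text{if } \gap(\lambda) > 0.
\end{equation}
We have $G_\lambda(x_1, \dots, x_n) = \Omega_{\lambda w_0}$, and we define $c_{\lambda\mu}^\nu$ by
$G_\lambda G_\mu = \sum_\nu \beta^{|\nu|-|\lambda|-|\mu|} c_{\lambda\mu}^\nu G_\nu$.
These are Buch's coefficients. For $|\nu| = |\lambda| + |\mu|$ they are the classical Littlewood--Richardson coefficients.
We write $[\Omega_\gamma]f$ for the coefficient of $\Omega_\gamma$ in $f$, and likewise for other bases.

Next, let $\Fl$ be the variety of complete flags $F_\bullet$ in $\mathbb{C}^n$.
Let $X_w$ be the Schubert variety of dimension $\ell(w)$ and $X^w$ the opposite Schubert variety of codimension $\ell(w)$.
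Let $\cO_w$ and $\cO^w$ be the classes of their structure sheaves in $K(\Fl)$, and define the ideal sheaf classes $\cI_w$ by $\cO_w = \sum_{v \leq w} \cI_v$.
We use the following standard facts \cite{BrionLectures,BK}.
\begin{itemize}
\item[(F1)] The $\cO_w$ form a basis of $K(\Fl)$, and the pairing $\chi(\xi\zeta)$ is nondegenerate. The line bundles $L_i = (F_i/F_{i-1})^\vee$ and their inverses generate $K(\Fl)$.
\item[(F2)] For a Laurent polynomial $f$, we have $\chi(\cO_w \cdot f(L_1, \dots, L_n)) = (\pi_w f)(1, \dots, 1)$.
\item[(F3)] The product $\cO_u\cO^w$ is the class of the structure sheaf of the Richardson variety $X_u \cap X^w$. Its Euler characteristic is $1$ if $w \leq u$ and $0$ otherwise.
\end{itemize}
Define integers $C_{u,v}^w$, $D_{u,v}^w$, and $E_{u,v}^w$ by
\[ \cO_u\cO_v = \sum_w C_{u,v}^w \cO_w, \qquad \cI_u\cI_v = \sum_w D_{u,v}^w \cI_w, \qquad \cO_u\cO_v = \sum_w E_{u,v}^w \cI_w. \]
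By (F3), $E_{u,v}^w = \chi(\cO_u\cO_v\cO^w)$.
This is the Euler characteristic of the structure sheaf of the intersection of general translates of $X_u$, $X_v$, and $X^w$.

\subsection{Definition of Deep Triples}
A \emph{hive} is a real array indexed by the points $(i_1,i_2,i_3) \in \Z_{\geq 0}^3$ with $i_1+i_2+i_3 = n$, such that each unit rhombus has nonnegative \emph{slack}.
The slack is the sum of the entries at the obtuse corners minus the sum at the acute corners.
The hive has \emph{boundary} $(\lambda,\mu,\nu)$ if, starting from a corner with entry $0$, the successive differences are $\lambda$ and then $\mu$ along two sides, and $\nu$ along the third.
A. Knutson and T. Tao showed that for $|\nu| = |\lambda|+|\mu|$, the number of integer hives with this boundary is $c_{\lambda\mu}^\nu$ \cite{KT}.

\begin{definition}
Let $\lambda, \mu, \nu$ be shapes whose \emph{excess} $j = |\nu|-|\lambda|-|\mu|$ satisfies $0 \leq j \leq N$.
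The triple $(\lambda,\mu,\nu)$ is \emph{$\delta$-deep} if some hive with boundary $(\lambda,\mu,\nu - je_1)$ has slack at least $\delta$ in every rhombus.
\end{definition}

The difference of two consecutive parts of a boundary shape is a sum of two slacks, so the shapes in a $\delta$-deep triple have gap at least $2\delta$.
Depth is a generic condition.
The hives form a cone with nonempty interior (see Lemma \ref{lem:deep}), so every triple interior to the cone of hive boundaries becomes $\delta$-deep after scaling.
Thus, among the triples of partitions with excess $0$, parts at most $H$, and $c_{\lambda\mu}^\nu \neq 0$, the proportion that are $\delta$-deep tends to $1$ as $H \to \infty$.

\subsection{Main Results}
Our main theorem identifies the leading term of the structure constants.

\begin{restatable}{theorem}{Limit}\label{thm:limit}
Let $(\lambda,\mu,\nu)$ be $\delta$-deep of excess $j$, with $\delta$ sufficiently large in terms of $n$.
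Then $c_{\lambda\mu}^\nu > 0$, and for all $u,v,w \in S_n$,
\begin{align*}
[\Omega_{\nu w}]\, \Omega_{\lambda u}\Omega_{\mu v} &= \beta^j c_{\lambda\mu}^\nu \left(C_{u,v}^w + O(1/\delta)\right), \\
[\cL_{\nu w}]\, \cL_{\lambda u}\cL_{\mu v} &= \beta^j c_{\lambda\mu}^\nu \left(D_{u,v}^w + O(1/\delta)\right), \\
[\cL_{\nu w}]\, \Omega_{\lambda u}\Omega_{\mu v} &= \beta^j c_{\lambda\mu}^\nu \left(E_{u,v}^w + O(1/\delta)\right).
\end{align*}
The implied constants depend only on $n$.
\end{restatable}

The case $j = 0$ is a statement about key polynomials and Demazure atoms.
So the $K$-theory of $\Fl$ is present even at $\beta = 0$, and each $C_{u,v}^w$ is the integer nearest to the ratio of a key structure constant and a Littlewood--Richardson coefficient.
In particular, a rule for multiplying key polynomials would compute every Schubert structure constant of $\Fl$.

\begin{example}
Let $n = 2$ and $s = s_1$, and let $\nu = \lambda+\mu-(m,-m)$ with $0 < m < \min(\gap\lambda, \gap\mu)$. Then $c_{\lambda\mu}^\nu = 1$.
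The part of shape $\nu$ in $A_{\lambda s}A_{\mu s} = (s_\lambda - x^\lambda)(s_\mu - x^\mu)$ is $s_\nu - 2x^\nu = A_{\nu s} - A_\nu$.
On $\Fl = \mathbb{P}^1$ we have $\cI_s = [\cO(-1)]$, and $\cI_s^2 = \cI_s - \cI_{\rm id}$.
\end{example}

M. Brion \cite{Brion} proved that $(-1)^{\ell(u)+\ell(v)-\ell(w)-N}C_{u,v}^w \geq 0$, and the same inequality holds for $D_{u,v}^w$ \cite{AGM}.
This gives a sign rule, which also applies to Monical's quasisymmetric Grothendieck functions $\mathcal{G}_\alpha$.

\begin{restatable}{corollary}{Signs}\label{cor:signs}
Let $(\lambda,\mu,\nu)$ be as in Theorem \ref{thm:limit}, and let $e = \ell(u)+\ell(v)-\ell(w)-N$.
\begin{enumerate}
\item If $C_{u,v}^w \neq 0$, then $[\Omega_{\nu w}]\,\Omega_{\lambda u}\Omega_{\mu v}$ is nonzero with sign $(-1)^e$.
\item If $D_{u,v}^w \neq 0$, then $[\cL_{\nu w}]\,\cL_{\lambda u}\cL_{\mu v}$ is nonzero with sign $(-1)^e$. If all parts of $\lambda,\mu,\nu$ are positive, the same holds for $[\mathcal{G}_{\nu w}]\,\mathcal{G}_{\lambda u}\mathcal{G}_{\mu v}$.
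\end{enumerate}
\end{restatable}

The third formula of Theorem \ref{thm:limit} concerns the coefficients in the Reiner--Shimozono conjecture.
It says that they are negative whenever three general Schubert varieties meet in a curve of genus at least two.
Hence negativity is typical.

\begin{restatable}{theorem}{Generic}\label{thm:generic}
\leavevmode
\begin{enumerate}
\item For each $n \geq 10$ there are $u,v \in S_n$ and an integer $g$ such that $\kappa_{\lambda u}\kappa_{\mu v}$ is not atom positive for any shapes $\lambda,\mu$ with gaps at least $g$.
\item There are constants $H_0$ and $\theta < 1$ such that for all $n$ and all $H \geq H_0$, the proportion of pairs $\gamma,\gamma' \in \{0,\dots,H\}^n$ with $\kappa_\gamma\kappa_{\gamma'}$ atom positive is at most $\theta^{\lfloor n/10 \rfloor}$.
\end{enumerate}
Both statements also hold for Lascoux polynomials and Lascoux atoms.
\end{restatable}

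We have not tried to minimize the number $10$.
The same geometry shows that the positive rules for a symmetric factor do not survive if that factor omits two of the variables.

\begin{restatable}{theorem}{Schur}\label{thm:schur}
Let $n = 14$ and $M \geq 240$.
There is $u \in S_{14}$ such that, for every shape $\lambda$ with sufficiently large gap,
\[ s_{(M^8)}(x_1,\dots,x_{12}) \cdot \kappa_{\lambda u} \]
is not atom positive.
Hence $G_{(M^8)}(x_1,\dots,x_{12}) \cdot \Omega_{\lambda u}$ is not Lascoux atom positive.
\end{restatable}

In particular, a Schubert polynomial times a key polynomial need not be atom positive.
Theorem \ref{thm:schur} conflicts with a result of S. Assaf \cite{Assaf}, which, as it is quoted in \cite[Section 1.3]{Hodges}, asserts that all such products with a Schur polynomial are atom positive.
Our proof is independent of that paper, and we have not located the step at which the two disagree.
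The one-row case \cite{AQ} is not affected.

The operator calculus below is that of B. Kostant and S. Kumar \cite{KK} and of H. Pittie and A. Ram \cite{PR}.
As far as we know, the link between products of key polynomials and products of Schubert classes is new.
Section 2 relates the operators $\tau_w$ to Schubert classes.
In Section 3 we give an exact formula for the structure constants and deduce Theorem \ref{thm:limit}.
Sections 4 and 5 prove Theorems \ref{thm:generic} and \ref{thm:schur}, and Section 6 lists what remains open.

\section{Lascoux Operators and Schubert Classes}

We work in the domain $\widehat{\sf Pol} = \Z[x_1^{\pm1},\dots,x_n^{\pm1}][[\beta]]$, with $\deg x_i = 1$ and $\deg\beta = -1$.
Set
\[ z_i = \frac{x_i}{1+\beta x_i}, \qquad R = \Z[z_1^{\pm1},\dots,z_n^{\pm1}] \subset \widehat{\sf Pol}, \qquad B = \prod_{i<j}(1+\beta x_j). \]
Since $z_i/(z_i-z_j) = x_i(1+\beta x_j)/(x_i-x_j)$, we have
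\[ \tau_i f = \frac{z_i f - z_{i+1}s_if}{z_i - z_{i+1}}. \]
Thus $\tau_i$ is the ordinary Demazure operator in the variables $z$.
The usual formula for the operator of $w_0$ then gives
\begin{equation}\label{eq:sym}
\tau_{w_0}f = \sum_{y \in S_n} y\left( \frac{f}{\prod_{i<j}(1-z_j/z_i)} \right) = \pi_{w_0}(Bf).
\end{equation}
For $f \in R$, let $\ev(f) \in \Z$ be its value at $z_1 = \dots = z_n = 1$, and let $\bar f \in K(\Fl)$ be its value at $z_i = L_i$.
By (F2),
\begin{equation}\label{eq:chi}
\chi(\cO_w \bar f) = \ev(\tau_w f).
\end{equation}

Fix an expansion
\[ \prod_{i<j}(1 - z'_j/z_i) = \sum_k p_k(z)\,q_k(z') \]
with $p_k, q_k \in R$ homogeneous of opposite degrees, and set $P_{u,k} = \tau_{u^{-1}}p_k \in R$.

\begin{lemma}\label{lem:kernel}
For all $u \in S_n$ and $f \in \widehat{\sf Pol}$,
\[ \tau_{u^{-1}}f = \sum_k P_{u,k}\,\tau_{w_0}(q_kf). \]
\end{lemma}
\begin{proof}
By \eqref{eq:sym},
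\[ \sum_k p_k\,\tau_{w_0}(q_kf) = \sum_{y \in S_n} y(f) \prod_{i<j}\frac{1-z_{y(j)}/z_i}{1-z_{y(j)}/z_{y(i)}}. \]
The product vanishes unless $y(j) \geq j$ for all $j$, that is, unless $y$ is the identity.
So the sum equals $f$.
Now apply $\tau_{u^{-1}}$, which commutes with multiplication by symmetric elements.
\end{proof}

We next move a multiplication operator past $\tau_{u^{-1}}$.

\begin{lemma}\label{lem:classes}
Let $u \in S_n$.
\begin{enumerate}
\item We have $\cO_u = \sum_k \ev(q_k)\,\overline{P_{u,k}}$.
\item Let $g \in R$ be homogeneous. There are $g_w \in R$, homogeneous of the same degree as $g$, such that
\begin{equation}\label{eq:leibniz}
g\cdot\tau_{u^{-1}}f = \sum_w \tau_{w^{-1}}(g_wf) \qquad\text{for all } f \in \widehat{\sf Pol}.
\end{equation}
Furthermore, $\bar g\,\cO_u = \sum_w \ev(g_w)\,\cO_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
A direct calculation gives
\[ g\cdot\tau_if = \tau_i(s_ig \cdot f) + \frac{g - s_ig}{1-z_{i+1}/z_i}\,f. \]
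The fraction lies in $R$, and $\tau_i\tau_y \in \{\tau_y, \tau_{s_iy}\}$.
So \eqref{eq:leibniz} follows by induction on $\ell(u)$.

Consider the pairing $\langle f,f'\rangle = \tau_{w_0}(ff')$ on $R$.
It is nondegenerate by Lemma \ref{lem:kernel}, and multiplication operators are self-adjoint.
Since $\tau_{w_0} = \tau_{w_0}\tau_i$ and $\tau_if$ is $s_i$-invariant, we have $\langle\tau_if,f'\rangle = \tau_{w_0}(\tau_if\cdot\tau_if')$.
This is symmetric in $f$ and $f'$, so $\tau_i$ is self-adjoint and the adjoint of $\tau_{w^{-1}}$ is $\tau_w$.

Taking adjoints in Lemma \ref{lem:kernel} and in \eqref{eq:leibniz} gives, for $f \in R$,
\[ \tau_uf = \sum_k q_k\,\tau_{w_0}(P_{u,k}f) \qquad\text{and}\qquad \tau_u(gf) = \sum_w g_w\,\tau_wf. \]
Apply $\ev$, and use \eqref{eq:chi} and $\cO_{w_0} = 1$.
The two sides of each claimed identity in $K(\Fl)$ then have the same pairing with every $\bar f$.
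By (F1), they are equal.
\end{proof}

\section{The Expansion of a Product}

We first show that Lascoux expansions change shapes by a bounded amount.

\begin{lemma}\label{lem:box}
For integers $m \leq m'$, the $\Omega_\gamma$ with $\gamma \in [m,m']^n$ form a $\Z[\beta]$-basis for the span of the monomials $x^\eta$ with $\eta \in [m,m']^n$.
\end{lemma}
\begin{proof}
The exponents in $\partial_i(x_i^ax_{i+1}^b)$ lie between $\min(a,b)$ and $\max(a,b)-1$.
Hence $\tau_i = \partial_ix_i(1+\beta x_{i+1})$ preserves this span, and each of these $\Omega_\gamma$ lies in it.
Every monomial of $\Omega_\gamma - \kappa_\gamma$ has degree greater than $|\gamma|$ in $x$.
Every monomial of $\kappa_\gamma - x^\gamma$ is $x^\gamma$ times a nonempty product of ratios $x_i/x_{i+1}$.
So the transition matrix is unitriangular.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\theta$ be a shape and let $\eta \in \Z^n$ satisfy $|\eta_i - \theta_i| \leq K$ for all $i$, where $K \geq 1$ is an integer.
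If $\Omega_\gamma$ occurs in $\tau_yx^\eta$ and $\gamma$ has shape $\nu$, then $|\nu_i - \theta_i| \leq 2nK$ for all $i$.
\end{lemma}
\begin{proof}
Cut $\{1,\dots,n\}$ into intervals, with a cut after $i$ exactly when $\theta_i - \theta_{i+1} \geq 2K$.
For each interval $I$, let $J_I = [\theta_{\max I} - K,\ \theta_{\min I} + K]$.
This range has length at most $2nK$, and it contains $\eta_i$ and $\theta_i$ for $i \in I$.
If $I$ precedes $I'$, then $\min J_I \geq \max J_{I'}$.

Apply Lemma \ref{lem:box} to the variables in each interval.
This writes $x^\eta$ as a combination of products $\prod_I\Omega_{\gamma|_I}(x_I)$, where the parts of $\gamma|_I$ lie in $J_I$.
Such a $\gamma$ is sorted by a permutation that preserves each $I$.
Hence the product is $\Omega_\gamma$, and the shape $\nu$ of $\gamma$ has $\nu_i \in J_I$ for $i \in I$.
Finally, $\tau_y\Omega_\gamma$ is a Lascoux polynomial of the same shape as $\Omega_\gamma$.
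\end{proof}

We can now write each structure constant as a fixed combination of classical Littlewood--Richardson coefficients.
The total weight of the combination is a multiple of a Schubert structure constant.

\begin{proposition}\label{prop:exact}
There is an integer $K \geq 1$, depending only on $n$, with the following property.
For $u,v,w \in S_n$ and $0 \leq j \leq N$, there are integers $m(\alpha,\alpha',\alpha'')$, indexed by $\alpha,\alpha',\alpha'' \in [-K,K]^n$ with $|\alpha|+|\alpha'|+|\alpha''| = j$, such that
\[ \sum m(\alpha,\alpha',\alpha'') = \binom Nj C_{u,v}^w \]
and
\[ [\Omega_{\nu w}]\,\Omega_{\lambda u}\Omega_{\mu v} = \beta^j\sum m(\alpha,\alpha',\alpha'')\,c_{\lambda+\alpha,\ \mu+\alpha'}^{\nu-\alpha''} \]
for all shapes $\lambda,\mu,\nu$ of excess $j$ whose gaps exceed $(4n+2)K$.
\end{proposition}
\begin{proof}
By homogeneity the coefficient is an integer multiple of $\beta^j$, so we may work modulo $\beta^{N+1}$.
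Each element $f$ of $\widehat{\sf Pol}$ is then a Laurent polynomial in $x$, and we write $(f)_\alpha$ for its coefficient of $x^\alpha$.

Apply Lemma \ref{lem:classes}(2) to $g = P_{u,k}P_{v,l}$ and the permutation $w_0$.
We obtain $g_{k,l,y} \in R$ with
\begin{equation}\label{eq:g}
P_{u,k}P_{v,l}\cdot\tau_{w_0}f = \sum_y\tau_{y^{-1}}(g_{k,l,y}f).
\end{equation}
Both parts of that lemma together give
\begin{equation}\label{eq:C}
C_{u,v}^w = \sum_{k,l}\ev(q_k)\,\ev(q_l)\,\ev(g_{k,l,w}).
\end{equation}
Choose $K$ to bound the absolute values of the exponents in all of the finitely many Laurent polynomials $Bq_k$ and $B^{-1}g_{k,l,y}$, for all $u$ and $v$.

{\sf Expanding the product.}
Each $\lambda+\alpha$ with $\alpha \in [-K,K]^n$ is a shape, so \eqref{eq:sym} gives $\tau_{w_0}(q_kx^\lambda) = \sum_\alpha(Bq_k)_\alpha\,s_{\lambda+\alpha}$.
The same holds for $\mu$.
Since $s_\theta = \tau_{w_0}(B^{-1}x^\theta)$ for each shape $\theta$,
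\[ \tau_{w_0}(q_kx^\lambda)\,\tau_{w_0}(q_lx^\mu) = \tau_{w_0}(B^{-1}h_{k,l}), \qquad
h_{k,l} = \sum_{\alpha,\alpha',\theta}(Bq_k)_\alpha(Bq_l)_{\alpha'}\,c_{\lambda+\alpha,\,\mu+\alpha'}^\theta\,x^\theta, \]
where $\theta$ runs over the shapes of size $|\lambda+\alpha|+|\mu+\alpha'|$.
Lemma \ref{lem:kernel} and \eqref{eq:g} now give
\begin{equation}\label{eq:product}
\Omega_{\lambda u}\Omega_{\mu v} = \sum_y\tau_{y^{-1}}\Big(\sum_{k,l}B^{-1}g_{k,l,y}\,h_{k,l}\Big).
\end{equation}

{\sf Extracting the coefficient.}
The right side of \eqref{eq:product} is a combination of terms $\tau_{y^{-1}}x^\eta$, where $\eta = \theta+\alpha''$ for a shape $\theta$ and $\alpha'' \in [-K,K]^n$.
Suppose that $\Omega_{\nu w}$ occurs in such a term.
By Lemma \ref{lem:local}, the entries of $\eta$ are within $(2n+1)K$ of those of $\nu$.
Thus $\eta$ is strictly decreasing and $\tau_{y^{-1}}x^\eta = \Omega_{\eta y}$, which forces $\eta = \nu$ and $y = w$.
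So the coefficient of $\Omega_{\nu w}$ is the coefficient of $x^\nu$ in $\sum_{k,l}B^{-1}g_{k,l,w}h_{k,l}$.

The degrees of $q_k$, $q_l$, and $g_{k,l,w}$ add to zero, and $B$ has degree zero.
Hence, for $|\alpha|+|\alpha'|+|\alpha''| \leq N$, we may define integers $m(\alpha,\alpha',\alpha'')$ by
\[ \sum_{k,l}(Bq_k)_\alpha\,(Bq_l)_{\alpha'}\,(B^{-1}g_{k,l,w})_{\alpha''} = m(\alpha,\alpha',\alpha'')\,\beta^{|\alpha|+|\alpha'|+|\alpha''|}. \]
A term contributes to $x^\nu$ only if $|\alpha|+|\alpha'|+|\alpha''| = j$.
This proves the second formula.

{\sf The total weight.}
The sum of the integers $m(\alpha,\alpha',\alpha'')$ with $|\alpha|+|\alpha'|+|\alpha''| = j$ is the coefficient of $\beta^j$ in the value of $B\sum_{k,l}q_kq_lg_{k,l,w}$ at $x_1 = \dots = x_n = 1$.
At this point $B = (1+\beta)^N$ and the $z_i$ are all equal.
Since $q_kq_lg_{k,l,w}$ has degree zero in $z$, its value is $\ev(q_kq_lg_{k,l,w})$.
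By \eqref{eq:C}, the total is $(1+\beta)^NC_{u,v}^w$, which proves the first formula.
\end{proof}

It remains to see that a bounded shift barely changes a deep Littlewood--Richardson coefficient.

\begin{lemma}\label{lem:shift}
Fix $K$.
Let $(\lambda,\mu,\nu)$ be $\delta$-deep of excess $0$, and let $(\lambda',\mu',\nu')$ be a triple of excess $0$ whose entries differ from those of $(\lambda,\mu,\nu)$ by at most $K$.
If $\delta$ is sufficiently large, then $c_{\lambda\mu}^\nu > 0$ and $c_{\lambda'\mu'}^{\nu'} = (1+O(1/\delta))\,c_{\lambda\mu}^\nu$.
All constants depend only on $n$ and $K$.
\end{lemma}
\begin{proof}
An array with a given boundary is determined by its $d = \binom{n-1}{2}$ interior entries.
Let $Q_t \subset \mathbb{R}^d$ be the polytope of arrays with boundary $(\lambda,\mu,\nu)$ and all slacks at least $t$.
(If $d = 0$, a point has volume $1$.)
Changing the boundary to $(\lambda',\mu',\nu')$ changes each slack by at most $8nK$.
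Moving each interior entry by at most $1/2$ changes each slack by at most $2$.

Let $t = 8nK+2$.
The unit cubes centered at the integer hives with boundary $(\lambda',\mu',\nu')$ then cover $Q_t$ and lie in $Q_{-t}$.
So
\[ \vol Q_t \leq c_{\lambda'\mu'}^{\nu'} \leq \vol Q_{-t}. \]
Choose a point of $Q_\delta$.
Dilation about this point by $1-t/\delta$ maps $Q_0$ into $Q_t$, and dilation by $(1+t/\delta)^{-1}$ maps $Q_{-t}$ into $Q_0$.
Therefore
\[ (1-t/\delta)^d\vol Q_0 \leq c_{\lambda'\mu'}^{\nu'} \leq (1+t/\delta)^d\vol Q_0. \]
The same bounds hold for $c_{\lambda\mu}^\nu$, and $\vol Q_0 > 0$.
\end{proof}

We can now prove the main theorem.

\Limit*

\begin{proof}
Let $c_0 = c_{\lambda\mu}^{\nu-je_1}$.
By Proposition \ref{prop:exact} and Lemma \ref{lem:shift}, we have $c_0 > 0$ and
\[ [\Omega_{\nu w}]\,\Omega_{\lambda u}\Omega_{\mu v} = \beta^jc_0\left(\binom NjC_{u,v}^w + O(1/\delta)\right). \]
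For $u = v = w = w_0$, this says that $c_{\lambda\mu}^\nu = c_0\big(\binom Nj + O(1/\delta)\big)$.
Dividing gives the first formula.
By \eqref{eq:atoms}, the change of basis from $\Omega$ to $\cL$ in each of the shapes $\lambda,\mu,\nu$ is the change of basis from $\cO$ to $\cI$.
The other two formulas follow.
\end{proof}

\Signs*

\begin{proof}
The statements about $\Omega$ and $\cL$ follow from Theorem \ref{thm:limit} and the sign theorems of \cite{Brion,AGM}.
Setting $x_{n+1} = x_{n+2} = \dots = 0$ sends $\mathcal{G}_\alpha$ to the sum of the $\cL_\gamma$ over all $\gamma \in \Z_{\geq 0}^n$ that become $\alpha$ when their zeros are deleted \cite{Monical}.
These sums have no terms in common, and the sum is $\cL_\alpha$ if $\alpha$ has exactly $n$ parts.
So the two coefficients in (2) are equal.
\end{proof}

\section{The Failure of Atom Positivity}

Every pair of shapes with large gaps belongs to a deep triple.

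\begin{lemma}\label{lem:deep}
Let $\varrho = (n-1,n-3,\dots,1-n)$ and let $\delta$ be a positive integer.
If $\lambda$ and $\mu$ have gaps at least $2\delta$, then $(\lambda,\mu,\lambda+\mu-\delta\varrho)$ is $\delta$-deep.
\end{lemma}
\begin{proof}
The array $i_1i_2+i_2i_3+i_3i_1$ has boundary $(\varrho,\varrho,\varrho)$ and slack $1$ in every rhombus.
Both $\lambda' = \lambda-\delta\varrho$ and $\mu' = \mu-\delta\varrho$ are shapes.
As $c_{\lambda'\mu'}^{\lambda'+\mu'} = 1$, there is a hive with boundary $(\lambda',\mu',\lambda'+\mu')$.
Add $\delta$ times the first array to this hive.
\end{proof}

This already restricts the products that can be positive in the key basis.

\begin{corollary}
If $\lambda$ and $\mu$ have sufficiently large gaps and $\kappa_{\lambda u}\kappa_{\mu v}$ is key positive, then $\cO_u\cO_v$ is zero or a single Schubert class.
\end{corollary}
\begin{proof}
Theorem \ref{thm:limit} and Lemma \ref{lem:deep} show that $C_{u,v}^w \geq 0$ for all $w$.
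By (F3), $\sum_wC_{u,v}^w = \chi(\cO_u\cO_v)$ is $0$ or $1$.
\end{proof}

For atom positivity we need a triple intersection with negative Euler characteristic.
We find one by counting set-valued tableaux, as M. Chan and N. Pflueger did for Brill--Noether varieties \cite{CP}.

\begin{proposition}\label{prop:curve}
For $n \geq 10$ there are $u,v,w \in S_n$ with $E_{u,v}^w = -2$.
\end{proposition}
\begin{proof}
The preimage in $\Fl$ of a Schubert variety of $\Gr(5,n)$ is a Schubert variety, and pullback preserves products and Euler characteristics.
So we may work in $\Gr(5,n)$.

The Schubert variety with pivots $\{2,4,6,8,10\}$ meets the opposite Schubert variety with pivots $\{1,3,5,7,9\}$ in
\[ Y = \{\ell_1\oplus\dots\oplus\ell_5 : \ell_i \text{ is a line in } \langle e_{2i-1},e_{2i}\rangle\} \cong (\mathbb{P}^1)^5. \]
For the third variety, take the Schubert variety of codimension $4$ indexed by the partition $(3,1)$.
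By \cite[Theorem 8.1]{Buch}, its class restricts on $Y$ to $G_{31}(h_1,\dots,h_5)$ at $\beta = -1$, where $h_i = 1-[\ell_i]$ is the class of a fiber of the $i$th projection.
We have $h_i^2 = 0$, and each squarefree monomial in the $h_i$ has Euler characteristic $1$.
So $E_{u,v}^w$ is the sum of the coefficients of the squarefree monomials.

C. Lenart's expansion \cite{Lenart} (see also \cite[Section 4]{Monical}) begins
\[ G_{31} = s_{31} + \beta(s_{32}+2s_{311}) + \cdots, \]
and the remaining terms have degree at least $6$ in $x$.
The partitions $(3,1)$, $(3,2)$, and $(3,1,1)$ have $3$, $5$, and $6$ standard tableaux.
Thus $E_{u,v}^w = 5\cdot3 - (5+2\cdot6) = -2$.
\end{proof}

Next we show that a negative coefficient persists when further parts are added on either side.
We use the duality of A. Fu and A. Lascoux \cite{FL}, in the form given in \cite[Section 2.1]{Hodges}:
\begin{equation}\label{eq:FL}
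[A_\gamma]f = [x^0]\ f\,\kappa_{-\gamma}\prod_{i<j}(1-x_i/x_j).
\end{equation}
The factorization of keys in the next proof is standard; compare \cite{Alex}.

\begin{lemma}\label{lem:window}
Let $I \subseteq \{1,\dots,n\}$ be an interval, and suppose $\gamma''_i = \gamma_i+\gamma'_i$ for $i \notin I$.
Then
\[ [A_{\gamma''}]\,\kappa_\gamma\kappa_{\gamma'} = [A_{\gamma''|_I}]\,\kappa_{\gamma|_I}\kappa_{\gamma'|_I}. \]
\end{lemma}
\begin{proof}
Both sides vanish unless $|\gamma''| = |\gamma|+|\gamma'|$, so assume this.
Let $t_i = x_i/x_{i+1}$, and call $t_i$ \emph{inner} if $\{i,i+1\} \subseteq I$.

The key $\kappa_\gamma$ is the character of the module that the strictly upper triangular matrices generate from an extremal vector of weight $\gamma$.
So $x^{-\gamma}\kappa_\gamma$ is a polynomial in the $t_i$.
Setting the $t_i$ that are not inner to zero keeps exactly the part generated by the matrices supported on $I\times I$.
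This part is the Demazure module of $GL(I)$ with extremal weight $\gamma|_I$.

By \eqref{eq:FL}, the left side of the claim is the coefficient of $x^{\gamma''-\gamma-\gamma'}$ in
\[ (x^{-\gamma}\kappa_\gamma)\,(x^{-\gamma'}\kappa_{\gamma'})\,(x^{\gamma''}\kappa_{-\gamma''})\prod_{i<j}(1-x_i/x_j). \]
This monomial involves only inner $t_i$, so we may set the others to zero.
What remains is \eqref{eq:FL} for the variables in $I$.
\end{proof}

\Generic*

\begin{proof}
Take $u,v,w$ from Proposition \ref{prop:curve}.
Fix an integer $\delta$ for which Theorem \ref{thm:limit} applies with error terms less than $1$, and let $g = 2\delta$.
If $\lambda$ and $\mu$ have gaps at least $g$, set $\nu = \lambda+\mu-\delta\varrho$.
By Lemma \ref{lem:deep} and the case $j = 0$ of Theorem \ref{thm:limit},
\[ [A_{\nu w}]\,\kappa_{\lambda u}\kappa_{\mu v} < -c_{\lambda\mu}^\nu < 0. \]
This proves (1).

For (2), take $u$, $v$, and $g$ for $n = 10$.
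Choose $H_0$ so that, for $H \geq H_0$, at least half of the vectors in $\{0,\dots,H\}^{10}$ have all entries at distance at least $g$ from one another.
A uniformly random pair of such length-$10$ vectors then has the form $(\lambda u,\mu v)$, with gaps at least $g$, with probability at least $(2\cdot10!)^{-2}$.
Now choose $\lfloor n/10\rfloor$ disjoint intervals of length $10$ in $\{1,\dots,n\}$.
By Lemma \ref{lem:window}, if $\kappa_\gamma\kappa_{\gamma'}$ is atom positive, then the restriction of $(\gamma,\gamma')$ to none of these intervals has that form.
The restrictions are independent, so we may take $\theta = 1-(2\cdot10!)^{-2}$.

Finally, a Lascoux atom positive product is atom positive at $\beta = 0$.
\end{proof}

\begin{remark}
Hodges shows that, for $n \geq 4$, the number of triples in $(\{0,\dots,H\}^n)^3$ with a positive atom coefficient has order $H^{3n-1}$ \cite{Hodges}.
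The proof above applies to every $\delta$-deep triple.
So for $n \geq 10$, the number with a negative coefficient has the same order.
\end{remark}

\section{Multiplication by a Schur Polynomial}

In this section $\beta = 0$, so $z_i = x_i$ and $\tau_i = \pi_i$.
The shape of a Schur polynomial in fewer than $n$ variables may have gap zero, and then Theorem \ref{thm:limit} does not apply.
We use instead the following consequence of the Chevalley formula of \cite{PR}.

\begin{proposition}\label{prop:stable}
Let $f$ be a homogeneous Laurent polynomial and let $u,w \in S_n$.
If $\gap(\lambda)$ is sufficiently large, then only atoms of strictly decreasing shapes occur in $f\kappa_{\lambda u}$, and
\[ \sum_\nu[A_{\nu w}]\,f\kappa_{\lambda u} = \chi(\bar f\,\cO_u\cO^w). \]
\end{proposition}
\begin{proof}
By Lemma \ref{lem:classes}(2), $f\kappa_{\lambda u} = \sum_y\pi_{y^{-1}}(f_yx^\lambda)$, where the $f_y$ do not depend on $\lambda$.
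If $\gap(\lambda)$ is large, each monomial $x^\nu$ of $f_yx^\lambda$ has $\nu$ strictly decreasing, and $\pi_{y^{-1}}x^\nu = \kappa_{\nu y}$.
By \eqref{eq:atoms}, the left side of the claim is then $\sum_{y\geq w}\ev(f_y)$.
By Lemma \ref{lem:classes}(2) and (F3), so is the right side.
\end{proof}

Let $S$ be the tautological subbundle on $\Gr(12,14)$, and let $\mathcal{E}$ be the Schur functor of $S^\vee$ for the partition $(M^8)$.
Let
\[ \Pi = \{V \in \Gr(12,14) : V\cap\langle e_{2i-1},e_{2i}\rangle \neq 0 \text{ for } i = 1,\dots,7\}. \]

\begin{proposition}\label{prop:positroid}
The variety $\Pi$ is a positroid variety, and $\chi(\Pi,\mathcal{E}) < 0$ for $M \geq 240$.
\end{proposition}
\begin{proof}
Write $V$ as the kernel of a $2\times14$ matrix of rank $2$.
The conditions say that seven $2\times2$ minors on disjoint pairs of columns vanish.
Hence $\Pi$ is a reduced and irreducible complete intersection of seven Pl\"ucker hyperplanes.
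Each condition is a rank condition on a cyclic interval of columns, so $\Pi$ is a union of positroid strata \cite{KLS1}.
Being irreducible, it is the closure of one of them.

The Koszul resolution gives
\[ \chi(\Pi,\mathcal{E}) = \sum_{r=0}^7(-1)^r\binom7r\chi(\Gr(12,14),\mathcal{E}(-r)). \]
By the Borel--Weil--Bott theorem, $\chi(\Gr(12,14),\mathcal{E}(-r))$ is the value of Weyl's dimension polynomial for $GL_{14}$ at $(M^8,0^4,r,r)$.
Its value at $r = 0$ is a positive integer $\Delta$.
Comparing factors, its value at $r$ is $\Delta\,a_rb_r$, where
\[ a_r = \prod_{i=9}^{12}\prod_{k=13}^{14}\frac{k-i-r}{k-i}, \qquad b_r = \prod_{i=1}^8\prod_{k=13}^{14}\left(1-\frac r{M+k-i}\right). \]
We have $a_0 = 1$, $a_1 = \dots = a_5 = 0$, $a_6 = 1$, and $a_7 = 15$.
Thus
\[ \chi(\Pi,\mathcal{E}) = \Delta\,(1+7b_6-15b_7). \]
Now $b_6 \leq 1$, and $b_7 \geq 1-16\cdot7/(M+5)$.
For $M \geq 240$ this gives $b_7 \geq 133/245 > 8/15$, so $\chi(\Pi,\mathcal{E}) < 0$.
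\end{proof}

\Schur*

\begin{proof}
Let $p\colon\Fl\to\Gr(12,14)$ be the projection.
A. Knutson, T. Lam, and D. Speyer proved that each positroid variety is the image of a Richardson variety $Z = X_u\cap X^w$ \cite{KLS1}.
They also proved that $p_*\cO_Z$ is the structure sheaf of the image and that $R^ip_*\cO_Z = 0$ for $i > 0$ \cite{KLS2}.
Choose such $u$ and $w$ for $\Pi$.

For $f = s_{(M^8)}(x_1,\dots,x_{12})$ we have $\bar f = [p^*\mathcal{E}]$.
The projection formula and Proposition \ref{prop:positroid} give
\[ \chi(\bar f\,\cO_u\cO^w) = \chi(\Pi,\mathcal{E}) < 0. \]
By Proposition \ref{prop:stable}, some coefficient $[A_{\nu w}]\,f\kappa_{\lambda u}$ is negative.
The last statement follows by setting $\beta = 0$.
\end{proof}

\begin{remark}
As $M\to\infty$, the factor $1+7b_6-15b_7$ tends to $-7$.
This is the Euler characteristic of a curve of genus $8$.
The curve consists of the $V \in \Pi$ that contain a general $8$-dimensional subspace, and it is a linear section of $\Gr(4,6)$.
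\end{remark}

\section{Questions}

Theorem \ref{thm:limit} is an asymptotic statement.
It does not give a combinatorial rule for $C_{u,v}^w$, and it does not determine the sign of a coefficient whose limit is zero or whose triple of shapes is not deep.
The depth it requires also grows quickly with $n$.

\begin{question}
Does the sign rule of Corollary \ref{cor:signs} hold once $\delta$ exceeds a polynomial in $n$?
\end{question}

Theorem \ref{thm:schur} and the one-row case \cite{AQ} leave a wide range of partitions undecided.
By Proposition \ref{prop:stable}, a necessary condition in the next question is that the corresponding Schur functor of $S^\vee$ have nonnegative Euler characteristic on every positroid variety.

\begin{question}
For which partitions $\mu$ is $G_\mu(x_1,\dots,x_k)\cdot\Omega_\gamma$ Lascoux atom positive for all $k$ and $\gamma$?
\end{question}

Finally, Lemma \ref{lem:kernel} holds for any operator that commutes with symmetric functions, and this includes the Demazure--Lusztig operators.

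\begin{question}
Do the structure constants of nonsymmetric Hall--Littlewood polynomials converge, in the same sense, to those of the motivic Chern classes of Schubert cells?
\end{question}

\end{document}
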